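\documentclass[oneside]{amsart}
\usepackage[width=160mm,top=30mm,bottom=32mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{teo}{Theorem}
\renewcommand{\theteo}{\Alph{teo}}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The index of the Meeks and L\'opez surfaces]{An elementary computation of the Morse index of the Meeks M\"obius band and the L\'opez Klein bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

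\begin{abstract}
We give short proofs of the theorems of Toro Cardona, Granada-Palacio and Miranda that the Meeks minimal M\"obius band has Morse index two and the L\'opez minimal Klein bottle has Morse index three. The original proof for the Klein bottle deforms the Gauss map and is computer-assisted. Here the upper bound comes from separating variables on one cylinder, the lower bound comes from nodal domains of two Jacobi functions, and every estimate is checked by hand. We also recover the index of the Oliveira M\"obius bands and of the oriented double covers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Morse index of a complete minimal surface in $\bR^3$ is the largest dimension of a space of compactly supported normal variations on which the second variation of area is negative definite. For a nonorientable surface it is at least two, by results of Ros \cite{Ros} and of Chodosh and Maximo \cite{CM}.

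Up to similarity, exactly two complete nonorientable minimal surfaces have total curvature at most $8\pi$: the M\"obius band of Meeks \cite{Mee} and the Klein bottle of L\'opez \cite{Lop93,Lop96}. Toro Cardona, Granada-Palacio and Miranda \cite{TGM} recently determined the index of both. The purpose of this paper is to prove their results by simpler means.

\begin{teo}[{\cite[Theorem A]{TGM}}]\label{A}
The Morse index of the Meeks minimal M\"obius band is two.
\end{teo}

\begin{teo}[{\cite[Theorem B]{TGM}}]\label{B}
The Morse index of the L\'opez minimal Klein bottle is three.
\end{teo}

The same tools apply to the M\"obius bands of Oliveira \cite{Oli} and to the double covers.

\begin{teo}[{\cite[Theorem D]{TGM}}]\label{C}
For odd $m\ge5$, the Oliveira M\"obius band with total curvature $2\pi m$ has Morse index $m-1$.
\end{teo}

\begin{teo}[{\cite[part of Theorem F]{TGM}}]\label{D}
The oriented double covers of the Meeks and L\'opez surfaces have Morse index five and seven, respectively.
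\end{teo}

The other main statements of \cite{TGM} are deduced there from these values and from earlier results. We do not repeat those deductions.

Most of the work in \cite{TGM} goes into Theorem \ref{B}. The Gauss map is deformed to one whose branch values lie on a great circle, and the nullity is shown to be constant along the way. This uses the Montiel--Ros description of the nullity \cite{MR}, an $8\times8$ residue matrix, a $6\times6$ period matrix, and computer verification of polynomial inequalities, with the conformal parameter known to about nine decimal places.

Our proof needs none of these steps. It starts from the observation that the branch values of the Gauss map $N$ lie near the two poles. The part of the Klein bottle where $|N_3|\le3/4$ is therefore a cylinder, which covers an equatorial band twice. On the rest of the surface $N_3$ is a Jacobi function without zeros, so that part can be replaced by a boundary term. The resulting problem on the cylinder separates and has five negative modes. Two of them are accounted for by the Jacobi functions $N_1$ and $N_2$, so the index is at most three. In the other direction, the nodal domains of $N_1$ give two negative directions, and a nodal domain of the support function gives a third. The only estimate we need for the conformal parameter is $r>7/3$.

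For Theorems \ref{A} and \ref{C} we keep the decomposition into hemispheres of Montiel and Ros \cite{MR}, which is also used in \cite{TGM}. The saving here is more modest. The two bracketing lemmas of \cite{TGM} are replaced by the Poincar\'e inequality and the same two counting principles that we use for the Klein bottle.

Several ingredients are well known. Lower bounds from the nodal domains of the Jacobi functions of translations and dilations are due to Choe \cite{Cho}, following Courant. Dividing by a Jacobi function without zeros is classical; see \cite{FCS}. Nayatani \cite{Nay} separated variables for rotationally symmetric Gauss maps. Robin problems on a catenoidal band occur in the work of Devyver \cite{Dev}, Smith and Zhou \cite{SZ} and Tran \cite{Tra} on the critical catenoid. Partition methods with symmetries and Robin conditions are developed by Carlotto, Schulz and Wiygul \cite{CSW}. No result of \cite{TGM} is used in our proofs.

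\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{s:prelim} fixes notation. Section \ref{s:abstract} contains the counting principles and the estimates on hemispheres and on a band. Theorems \ref{A} and \ref{C} are proved in Section \ref{s:mobius}, Theorem \ref{B} in Section \ref{s:lopez}, and Theorem \ref{D} in Section \ref{s:cover}. Appendix \ref{s:estimates} verifies two elementary inequalities.

\section{Definitions and preliminary results}\label{s:prelim}

\subsection{The index form}
Let $\Sigma$ be a compact Riemann surface, and let $M$ be $\Sigma$ minus finitely many points, the ends. A complete minimal immersion of $M$ with meromorphic Weierstrass data $(G,\eta)$ and its Gauss map are
\[
X=\Re\int\Big(\tfrac12(1-G^2),\tfrac i2(1+G^2),G\Big)\eta,
\qquad
N=\frac{(2\Re G,\ 2\Im G,\ |G|^2-1)}{|G|^2+1}.
\]
The second variation of area is
\[
Q(u)=\int_\Sigma|\nabla u|^2-|\nabla N|^2u^2 .
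\]
It is conformally invariant, so we compute it in a smooth conformal metric on $\Sigma$. It is then continuous on $H^1(\Sigma)$.

A \emph{Jacobi function} is a solution of $\Delta u+|\nabla N|^2u=0$. Weak solutions are real analytic in conformal coordinates. The components $N_1,N_2,N_3$ are Jacobi functions on $\Sigma$, and the support function $\langle X,N\rangle$ is a Jacobi function on $M$.

\subsection{Nonorientable surfaces}
Suppose that $M$ is the oriented double cover of a nonorientable minimal surface. The deck transformation extends to an antiholomorphic involution $\tau$ of $\Sigma$, with $X\circ\tau=X$ and $N\circ\tau=-N$. Normal variations of $M/\tau$ correspond to \emph{odd} functions, those with $u\circ\tau=-u$. Thus the Morse index of $M/\tau$ is the index of $Q$ on the odd functions in $C_c^\infty(M)$.

As in \cite{FC}, the ends can be ignored. There are logarithmic cutoff functions $\chi_n\in C_c^\infty(M)$ with
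\begin{equation}\label{cutoff}
0\le\chi_n\le1,\qquad \chi_n\to1\ \text{ on }M,\qquad \int|\nabla\chi_n|^2\to0 .
\end{equation}
Hence $C_c^\infty(M)$ is dense in $H^1(\Sigma)$, and taking odd parts gives the same for odd functions. So the Morse index of $M$ is the index of $Q$ on $H^1(\Sigma)$, and that of $M/\tau$ is the index of $Q$ on the odd subspace.

\section{Index bounds for the Schr\"odinger operator of a holomorphic map}\label{s:abstract}

\subsection{Abstract setting}
Let $\cH$ be $H^1(\Sigma)$, or the subspace with prescribed parities under some commuting anticonformal involutions that preserve $Q$. Apply the spectral theorem in an invariant metric. This gives a $Q$-orthogonal splitting
\[
\cH=E_-\oplus E_0\oplus E_+ ,
\]
where $Q$ is negative definite on $E_-$ and positive definite on $E_+$, and $E_0$ is the space of Jacobi functions in $\cH$. The elements of $E_-\oplus E_0$ are smooth. We write $\ind(\cH)=\dim E_-$.

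\begin{lema}\label{upper}
Let $\ell:\cH\to\bR^k$ be linear, and suppose that $Q(u)\ge0$ for all smooth $u\in\ker\ell$. Then $\ind(\cH)\le k-\dim\ell(E_0)$.
\end{lema}

\begin{proof}
If $u\in E_-$ and $\ell(u)=\ell(v)$ with $v\in E_0$, then $Q(u)=Q(u-v)\ge0$, so $u=0$. Thus $E_-$ injects into $\bR^k/\ell(E_0)$.
\end{proof}

\begin{lema}\label{lower}
Let $W\subset\cH$ be a subspace on which $Q\le0$ and which contains no nonzero Jacobi function. Then $\ind(\cH)\ge\dim W$.
\end{lema}

\begin{proof}
An element of $W\cap(E_0\oplus E_+)$ has $Q=0$, so it lies in $E_0$ and is zero. Thus $W$ injects into $E_-$.
\end{proof}

Test functions for Lemma \ref{lower} come from nodal domains, as in \cite{Cho}.

\begin{lema}\label{nodal}
Let $v$ be a Jacobi function on $M$, and let $D$ be a union of components of $\{v\ne0\}$ on which $v$ is bounded. Then $v\one_D\in H^1(\Sigma)$ and $Q(v\one_D)\le0$.
\end{lema}

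\begin{proof}
The function $u=v\one_D$ is bounded and locally Lipschitz on $M$. Testing the equation for $v$ against $\chi_n^2u$ gives $Q(\chi_nu)=\int|\nabla\chi_n|^2u^2$, which tends to zero by \eqref{cutoff}. So $\chi_nu$ is bounded in $H^1(\Sigma)$ and converges to $u$ in $L^2$. Weak lower semicontinuity finishes the proof.
\end{proof}

\subsection{Branch values on an equator}
The two counts below are due to \cite{TGM} and \cite{MR}, respectively.

\begin{prop}\label{equator}
If $G$ has degree $d$ and all its branch values lie in $\bR\cup\{\infty\}$, then $M/\tau$ has index $d-1$ and $M$ has index $2d-1$.
\end{prop}

\begin{proof}
The set $\{N_2>0\}$ has $d$ components $D_1,\dots,D_d$, each mapped conformally onto a hemisphere by $N$. Put $\ell_j(u)=\int_{D_j}u\,|\nabla N|^2$. The first nonzero Neumann eigenvalue of a hemisphere is $2$. So if $\ell_j(u)=0$, the contribution of $D_j$ to $Q(u)$ is nonnegative. For odd $u$, the contribution of $\tau D_j$ is the same. Since $\ell_j(N_2)>0$, Lemma \ref{upper} shows that the odd index is at most $d-1$.

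The odd functions $N_2\one_{D_j\cup\tau D_j}$, for $1\le j\le d-1$, span a space on which $Q\le0$, by Lemma \ref{nodal}. They all vanish on $D_d$, so no nonzero combination is analytic. By Lemma \ref{lower} the odd index is at least $d-1$.

For $M$, apply both arguments to the $2d$ components of $\{N_2\ne0\}$, with no parity condition.
\end{proof}

\subsection{Branch values near the poles}
Set
\[
b=\tfrac12\log7,\qquad B=\{1/7\le|G|^2\le7\}=\{|N_3|\le3/4\}\subset\Sigma .
\]
Suppose that $B$ contains no branch point of $G$, and that $G$ has degree two on each component of $B$. Each component is then a cylinder $[-b,b]\times\bR/4\pi\bZ$ with flat conformal coordinates $(s,\theta)$ in which $G=e^{s+i\theta}$. In these coordinates
\begin{equation}\label{coords}
N=(\sech s\cos\theta,\ \sech s\sin\theta,\ \tanh s),\qquad|\nabla N|^2=2\sech^2s .
\end{equation}

\begin{prop}\label{band}
Under these assumptions there is a positive even function $f$ on $[-b,b]$ with the following property. Let $u\in C^\infty(\Sigma)$ be orthogonal in $L^2(ds\,d\theta)$, on each component of $B$, to the five functions
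\begin{equation}\label{five}
f(s),\quad f(s)\cos\tfrac\theta2,\quad f(s)\sin\tfrac\theta2,\quad f(s)\cos\theta,\quad f(s)\sin\theta .
\end{equation}
Then $Q(u)\ge0$.
\end{prop}

\begin{proof}
Write $T(s)=\tanh s$ and $c=T'(b)/T(b)$. On $K=\{|N_3|\ge3/4\}$ the Jacobi function $N_3$ has no zeros. Integration by parts, with $\nu$ the outer conormal of $K$, gives
\[
\int_K|\nabla u|^2-|\nabla N|^2u^2
=\int_KN_3^2\Big|\nabla\frac u{N_3}\Big|^2+\int_{\partial K}\frac{\partial_\nu N_3}{N_3}\,u^2
\ \ge\ -c\int_{\partial B}u^2\,d\theta .
\]
Therefore
\begin{equation}\label{robin}
Q(u)\ \ge\ \int_B\big(u_s^2+u_\theta^2-2u^2\sech^2s\big)\,ds\,d\theta-c\int_{\partial B}u^2\,d\theta .
\end{equation}

Consider the quadratic form
\[
P(\varphi)=\int_{-b}^b\big(|\varphi'|^2-2|\varphi|^2\sech^2s\big)\,ds-c\,|\varphi(b)|^2-c\,|\varphi(-b)|^2 .
\]
It belongs to the Sturm--Liouville problem
\[
-\varphi''-2\varphi\sech^2s=\lambda\varphi,\qquad\varphi'(\pm b)=\pm c\,\varphi(\pm b).
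\]
The function $T$ solves this problem with $\lambda=0$ and has exactly one zero. So $0$ is the second eigenvalue. The first eigenvalue is $-\mu^2$ for some $\mu>0$, and its eigenfunction $f$ is positive and even. Up to a constant factor, the only even solution of the equation with $\lambda=-\mu^2$ is
\[
f=\mu\cosh\mu s-T\sinh\mu s,\qquad\text{for which}\qquad Tf'-T'f=\mu^2\,T\sinh\mu s-\mu\cosh\mu s .
\]
The boundary condition thus reads $\mu\,T(b)\tanh\mu b=1$. The left side increases with $\mu$. We have $T(b)=3/4$, and $\tanh(3b/2)>8/9$ because $e^{3b}=7\sqrt7>17$. So the left side exceeds $1$ at $\mu=3/2$, and hence $\mu<3/2$.

On a component of $B$, write $u=\sum_{k\in\bZ}u_k(s)e^{ik\theta/2}$. This component contributes
\[
4\pi\sum_{k\in\bZ}\Big(P(u_k)+\frac{k^2}4\int_{-b}^b|u_k|^2\,ds\Big)
\]
to the right side of \eqref{robin}. The terms with $|k|\ge3$ are nonnegative because $\mu<3/2$. For $|k|\le2$ the hypothesis says that $u_k$ is orthogonal to $f$, so $P(u_k)\ge0$.
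\end{proof}

\section{The M\"obius bands of Meeks and Oliveira}\label{s:mobius}

For odd $m\ge3$, take $M=\bC\setminus\{0\}$, $\tau(z)=-1/\bar z$ and
\[
G=z^{m-1}\,\frac{z+1}{z-1},\qquad\eta=i\,\frac{(z-1)^2}{z^{m+1}}\,dz .
\]
The quotient $M/\tau$ is the Meeks surface if $m=3$, and the Oliveira surface of total curvature $2\pi m$ if $m\ge5$; see \cite{Mee,Oli}.

\begin{proof}[Proof of Theorems \ref{A} and \ref{C}]
The branch points of $G$ are $0$, $\infty$ and the two real roots of $(m-1)(z^2-1)=2z$. Since $G$ has real coefficients, its branch values lie in $\bR\cup\{\infty\}$. Its degree is $m$, so the index is $m-1$ by Proposition \ref{equator}.
\end{proof}

\section{The Klein bottle of L\'opez}\label{s:lopez}

We write the data of \cite{Lop93} in the notation of \cite{TGM}. The surface $\Sigma$ is the torus
\[
w^2=q(z):=z(z-1/r)(z+r),
\]
the ends are the points $z=0$ and $z=\infty$, and
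\[
G=\sqrt r\,\frac{(z+1)\,w}{(z-1)(z+r)},\qquad
\eta=i\,\frac{(z-1)^2(z+r)}{z^2w}\,dz,\qquad
\tau(z,w)=\Big(-\frac1{\bar z},\frac{\bar w}{\bar z^2}\Big).
\]
L\'opez proved that there is a constant $r>2$ for which $X$ is single valued and $X\circ\tau=X$. We have
\[
G^2=R(z):=\frac{z(rz-1)(z+1)^2}{(z+r)(z-1)^2},\qquad R(-1/z)=1/R(z).
\]
Lemmas \ref{rbound} and \ref{Rbound} in the appendix show that
\begin{equation}\label{small}
|R|<1/7\quad\text{on the interval }J=[-1,1/r].
\end{equation}

The reflections $A_1(z,w)=(\bar z,-\bar w)$ and $A_2(z,w)=(\bar z,\bar w)$ satisfy $G\circ A_1=-\overline G$ and $G\circ A_2=\overline G$. In particular they preserve $Q$.

On the complement of $\Lambda=[-\infty,-r]\cup[0,1/r]$ in the $z$-sphere, $q$ has a holomorphic square root that is positive on $(1/r,\infty)$. This root is negative on $(-r,0)$. Let $\Omega\subset\Sigma$ be its graph. It is a connected open set, and we use $z$ as a coordinate on it. The involutions $\tau$ and $A_1$ exchange $\Omega$ with the graph of the opposite root, while $A_2$ acts on $\Omega$ by $z\mapsto\bar z$. So $\Sigma$ is the disjoint union of $\Omega$, $\tau\Omega$ and $z^{-1}(\Lambda)$. Finally, let
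\[
U=\Omega\cap\{\Im z>0\}.
\]

\subsection{The branch points and the upper bound}

\begin{lema}\label{cylinder}
The set $B$ contains no branch point of $G$. It consists of two components $C\subset\Omega$ and $\tau C$, and $G$ has degree two on each.
\end{lema}

\begin{proof}
The zeros of $R$ are $0$, $1/r$ and the double zero $-1$. By Rolle's theorem, $R$ has three critical points in $J$. Their images under $z\mapsto-1/z$ are three more critical points, and there $|R|>7$ by \eqref{small}. Since $R$ has degree four, it has no others. Where $G\ne0,\infty$, the function $z$ is a local coordinate and $G^2=R(z)$. Hence $G$ is unbranched on $B$. So $B$ is a union of cylinders, one for each component of $\{|G|=1\}$. Moreover $B\subset\Omega\cup\tau\Omega$, because $|R|<1/7$ on $[0,1/r]$ and $|R|>7$ on $[-\infty,-r]$.

In the $z$-sphere, every component of $\{|R|<1\}$ contains a zero of $R$. All the zeros lie in the connected subset $J$, so $\{|R|<1\}$ is connected. By symmetry, so is $\{|R|>1\}$. The smooth curve $\{|R|=1\}$ is therefore a single circle, on which $R$ has degree four. It lifts to one circle in $\Omega$ and one in $\tau\Omega$, and $G$ has degree two on each.
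\end{proof}

\begin{prop}\label{atmost}
The index of $M/\tau$ is at most three.
\end{prop}

\begin{proof}
For odd $u$, let $\ell(u)\in\bR^5$ consist of the inner products of $u$ with the functions \eqref{five} on $C$. The map $\tau:C\to\tau C$ reverses $s$ and translates $\theta$, so it preserves the span of these functions. Hence, if $\ell(u)=0$, then $u$ is orthogonal to them on $\tau C$ as well. Proposition \ref{band} then gives $Q(u)\ge0$ for smooth $u$.

The Jacobi functions $N_1$ and $N_2$ are odd. By \eqref{coords} and $f>0$, the vectors $\ell(N_1)$ and $\ell(N_2)$ are linearly independent. Lemma \ref{upper} bounds the index by $5-2=3$.
\end{proof}

\subsection{Nodal domains and the lower bound}

\begin{lema}\label{three}
The function $N_1$ has three distinct nodal domains $D_1,D_2,D_3$ that lie in $\Omega$ and are invariant under $A_2$.
\end{lema}

\begin{proof}
Over $\Lambda$ the function $G$ is imaginary or infinite, so $N_1=0$ on $\partial\Omega$. On the four intervals
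\[
(-r,-1),\qquad(-1,0),\qquad(1/r,1),\qquad(1,\infty)
\]
of $\Omega$, the function $G$ is real, with signs $-,+,-,+$. So $N_1$ has these signs too. The nodal domain containing any one of the intervals lies in $\Omega$. It is invariant under $A_2$, since $N_1\circ A_2=N_1$ and $A_2$ fixes the interval.

Suppose these domains were only two in number. Then the first and third intervals are joined by a path on which $N_1<0$, and the second and fourth by a path on which $N_1>0$. Replacing $z$ by $\Re z+i|\Im z|$ moves both paths into the closed upper half-plane and does not change $N_1$. Their endpoints interlace, so they must meet, a contradiction.
\end{proof}

The involution $\tau$ exchanges the points $z=-r$ and $z=1/r$, so they have the same image under $X$. We take this image as the origin of $\bR^3$ and set $h=\langle X,N\rangle$.

\begin{lema}\label{support}
The function $h$ vanishes on $\partial U\cap M$, takes both signs in $U$, and is bounded above in $U$.
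\end{lema}

\begin{proof}
\emph{Boundary values.} The set $\partial U\cap M$ consists of four arcs, lying over
\[
(-\infty,-r],\qquad[-r,0),\qquad(0,1/r],\qquad[1/r,\infty).
\]
Each arc has an endpoint at which $X=0$. Along the second and fourth arcs, $G$ is real and $\eta$ is imaginary. So $N_2=0$ and $dX_1=dX_3=0$ there, and hence $X_1=X_3=0$. Along the first and third arcs, $G$ is imaginary and $\eta$ is real, so $N_1=0$ and $X_2=X_3=0$. In both cases $h=0$.

\emph{Change of sign.} Since $X$ is an immersion, $X_2$ is strictly monotone on $[-r,0)$. It vanishes at $-r$, so it has a constant nonzero sign on $(-1,0)$. Write $z=x+iy$. On $(-1,0)$ we have
\[
\partial_yh=\langle X,\partial_yN\rangle=X_2\,\partial_yN_2=\frac{2X_2\,G'}{1+G^2}.
\]
The function $G$ is positive on this interval and vanishes at both endpoints, so $G'$ takes both signs. As $h=0$ on the interval, $h$ takes both signs in $U$.

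\emph{The ends.} From $G\eta=i\sqrt r\,(1-z^{-2})\,dz$ we get
\begin{equation}\label{height}
X_3=-\sqrt r\,\Im(z+1/z)=-\sqrt r\,(1-|z|^{-2})\Im z .
\end{equation}
Near $z=0$ use a coordinate $\xi$ with $\xi^2=z$. Then $G$ is odd in $\xi$ and $\eta/d\xi$ is even, with
\[
G=a\xi+O(|\xi|^3),\qquad\eta=\big(a'\xi^{-4}+O(|\xi|^{-2})\big)\,d\xi
\]
for some constants $a,a'$. The leading term of $G\eta$ is $aa'\xi^{-3}d\xi$, so \eqref{height} reads $X_3=-\frac12\Re(aa'\xi^{-2})+O(1)$. We have $X_1+iX_2=\frac12(\bar\alpha-\beta)$ for suitable primitives
\[
\alpha=\int\eta=-\tfrac13a'\xi^{-3}+O(|\xi|^{-1}),\qquad\beta=\int G^2\eta=O(|\xi|^{-1}).
\]
Consequently
\[
X_1N_1+X_2N_2=\frac{\Re(G\alpha-\overline G\beta)}{1+|G|^2}=-\tfrac13\Re(aa'\xi^{-2})+O(1)=\tfrac23X_3+O(1).
\]
Since $N_3=-1+O(|\xi|^2)$, the function $h-\frac13X_3N_3$ is bounded near $z=0$. It is odd under $\tau$, so it is bounded near $z=\infty$ too. Finally, $N_3\to-1$ at $z=0$ and $N_3\to1$ at $z=\infty$. So \eqref{height} gives $X_3N_3<0$ in $U$ near both ends, and $h$ is bounded above in $U$.
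\end{proof}

\subsection{Proof of Theorem \ref{B}}\label{s:proofB}
By Lemma \ref{support}, the set $D=U\cap\{h>0\}$ is a nonempty union of nodal domains of $h$, and $h$ is bounded on it. Define
\[
u_1=N_1\one_{D_1},\qquad u_2=N_1\one_{D_2},\qquad u_3=h\one_D-(h\one_D)\circ A_2 ,
\]
and let $V$ be their span. These three nonzero functions vanish outside $\Omega$. By Lemma \ref{nodal}, they lie in $H^1(\Sigma)$ and satisfy $Q(u_j)\le0$. The first two live on disjoint sets and are even under $A_2$, and the third is odd under $A_2$. So they are linearly independent and $Q$-orthogonal, and $Q\le0$ on $V$.

No nonzero $u\in V$ is a Jacobi function on $\Omega$. Indeed, its even and odd parts under $A_2$ would then be analytic on $\Omega$. The even part vanishes on $D_3$, and the odd part vanishes on the nonempty open set $U\cap\{h<0\}$. So both are zero.

Since $\Omega$ and $\tau\Omega$ are disjoint, $W=\{u-u\circ\tau:u\in V\}$ is a three-dimensional space of odd functions. We have $Q\le0$ on $W$, and $W$ contains no nonzero Jacobi function. By Lemma \ref{lower}, the index of $M/\tau$ is at least three. Proposition \ref{atmost} gives the reverse inequality. \qed

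\section{The index of the oriented double covers}\label{s:cover}

\begin{proof}[Proof of Theorem \ref{D}]
For the Meeks surface, Proposition \ref{equator} gives $2\cdot3-1=5$. We turn to the L\'opez surface and keep the notation of Section \ref{s:lopez}.

For the lower bound, consider the seven-dimensional space
\[
V\oplus\bR\,N_1\one_{D_3}\oplus\tau^*V .
\]
As in Section \ref{s:proofB}, $Q\le0$ on it. A Jacobi function in this space agrees on $\tau\Omega$ with an element of $\tau^*V$. So it vanishes there, and hence everywhere. By Lemma \ref{lower} the index is at least seven.

For the upper bound, split $H^1(\Sigma)$ into four spaces $\cH_{\pm\pm}$, the signs being the parities under $A_1$ and $A_2$. The map $A_1$ exchanges $C$ and $\tau C$ and preserves the span of \eqref{five}. So in each of the four spaces it is enough to impose the conditions of Proposition \ref{band} on $C$. The map $A_2$ acts on $C$ as a reflection in $\theta$. Under it, the span of \eqref{five} has a three-dimensional even part and a two-dimensional odd part. Since $N_1\in\cH_{-+}$ and $N_2\in\cH_{+-}$, Lemma \ref{upper} gives
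\[
\ind(\cH_{++})\le3,\qquad\ind(\cH_{-+})\le3-1,\qquad\ind(\cH_{+-})\le2-1 .
\]
It remains to show that $\ind(\cH_{--})\le1$.

We claim that $G$ is injective on $U$. It maps $\partial U$ into the real and imaginary axes, including $\infty$. So the number of preimages in $U$, counted with multiplicity, is constant on each open quadrant. The set $C\cap U$ is one of the two strips between the fixed segments of $A_2$ in $C$, and $\theta$ ranges over an interval of length $2\pi$ on it. Hence every nonreal point of the unit circle has exactly one preimage in $U$, and the constant is one on each quadrant. Since $G$ is an open map, the claim follows.

A smooth $u\in\cH_{--}$ vanishes on $\partial U$, and the four reflected copies of $U$ contribute equally to $Q(u)$. Transplant $u|_U$ to $\bS^2$ by $N$ and extend it by zero. This gives $\tilde u\in H^1(\bS^2)$ with
\[
Q(u)=4\int_{\bS^2}|\nabla\tilde u|^2-2\tilde u^2 ,
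\]
which is nonnegative when $\int_{\bS^2}\tilde u=0$. By Lemma \ref{upper}, $\ind(\cH_{--})\le1$. The four bounds add up to seven.
\end{proof}

\appendix
\section{Two explicit estimates}\label{s:estimates}

\begin{lema}\label{rbound}
The parameter of the L\'opez surface satisfies $r>7/3$.
\end{lema}

\begin{proof}
Put $p=1+3r-r^2$. Then
\[
(1+G^2)\eta=\frac{4i}3\,(2r-3+pz)\,\frac{dz}w+\frac{2i}3\,d\Big(rw-\frac{2pw}z+\frac{rw}{z^2}\Big).
\]
Indeed, by $2w\,dw=q'\,dz$, both sides equal $i\,(rz^2+2rz+2r-4-2rz^{-1}+rz^{-2})\,dz/w$.

The function $X_2=\Re\int\frac i2(1+G^2)\eta$ has no period along the lift of a loop around $[-r,0]$. Discarding the exact term and collapsing the loop onto the interval, we obtain
\[
\int_{-r}^0\frac{2r-3+pz}{\sqrt{q(z)}}\,dz=0 .
\]
Substitute $z=-r\sin^2t$, and note that $rp-(2r-3)=(3-r)(1+r^2)$. The condition becomes
\[
(2r-3)\int_0^{\pi/2}\frac{\cos^2t\,dt}{\sqrt{1+r^2\sin^2t}}
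=(3-r)(1+r^2)\int_0^{\pi/2}\frac{\sin^2t\,dt}{\sqrt{1+r^2\sin^2t}} .
\]
The two sides have the same sign, so $3/2<r<3$. The first integral is at most $\pi/4$, and the second is at least $\pi/(4\sqrt{1+r^2})$. Hence
\[
2r-3\ge(3-r)\sqrt{1+r^2}.
\]
On $(3/2,3)$ the left side increases and the right side decreases. At $r=7/3$ the inequality would read $15\ge2\sqrt{58}$, which is false. So $r>7/3$.
\end{proof}

\begin{lema}\label{Rbound}
If $r>7/3$, then $|R|<1/7$ on $[-1,1/r]$.
\end{lema}

\begin{proof}
For $0\le x\le1$ we have $5x(1-x)<1+x$, and so
\[
0\le R(-x)=\frac{x(1-x)}{1+x}\cdot\frac{1-x}{r-x}\cdot\frac{1+rx}{1+x}
\le\frac15\cdot\frac1r\cdot\frac{1+r}2<\frac17 .
\]
For $0\le x\le1/r$,
\[
|R(x)|=\frac{x(1-rx)(1+x)^2}{(x+r)(1-x)^2}\le\frac{x(3-7x)(1+x)^2}{(3x+7)(1-x)^2}.
\]
This is less than $1/7$, because
\begin{align*}
(3x+7)(1-x)^2-7x(3-7x)(1+x)^2&=49x^4+80x^3+8x^2-32x+7\\
&=\big(7x^2+5x-\tfrac52\big)^2+10x^3+\big(18x^2-7x+\tfrac34\big),
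\end{align*}
and the last quadratic has discriminant $49-54<0$.
\end{proof}

\begin{thebibliography}{Lop96}

\bibitem[CSW]{CSW} A. Carlotto, M. B. Schulz and D. Wiygul, \emph{Spectral estimates for free boundary minimal surfaces via Montiel--Ros partitioning methods}, arXiv:2301.03055.

\bibitem[CM]{CM} O. Chodosh and D. Maximo, \emph{On the topology and index of minimal surfaces II}, J. Differential Geom. \textbf{123} (2023), 431--459.

\bibitem[Cho]{Cho} J. Choe, \emph{Index, vision number and stability of complete minimal surfaces}, Arch. Rational Mech. Anal. \textbf{109} (1990), 195--212.

\bibitem[Dev]{Dev} B. Devyver, \emph{Index of the critical catenoid}, arXiv:1609.02315.

\bibitem[FC]{FC} D. Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three manifolds}, Invent. Math. \textbf{82} (1985), 121--132.

\bibitem[FCS]{FCS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

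\bibitem[Lop93]{Lop93} F. J. L\'opez, \emph{A complete minimal Klein bottle in $\bR^3$}, Duke Math. J. \textbf{71} (1993), 23--30.

\bibitem[Lop96]{Lop96} F. J. L\'opez, \emph{On complete nonorientable minimal surfaces with low total curvature}, Trans. Amer. Math. Soc. \textbf{348} (1996), 2737--2758.

\bibitem[Mee]{Mee} W. H. Meeks III, \emph{The classification of complete minimal surfaces in $\bR^3$ with total curvature greater than $-8\pi$}, Duke Math. J. \textbf{48} (1981), 523--535.

\bibitem[MR]{MR} S. Montiel and A. Ros, \emph{Schr\"odinger operators associated to a holomorphic map}, Global Differential Geometry and Global Analysis (Berlin, 1990), Lecture Notes in Math. 1481, Springer, 1991, 147--174.

\bibitem[Nay]{Nay} S. Nayatani, \emph{On the Morse index of complete minimal surfaces in Euclidean space}, Osaka J. Math. \textbf{27} (1990), 441--451.

\bibitem[Oli]{Oli} M. E. G. G. de Oliveira, \emph{Some new examples of nonorientable minimal surfaces}, Proc. Amer. Math. Soc. \textbf{98} (1986), 629--636.

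\bibitem[Ros]{Ros} A. Ros, \emph{One-sided complete stable minimal surfaces}, J. Differential Geom. \textbf{74} (2006), 69--92.

\bibitem[SZ]{SZ} G. Smith and D. Zhou, \emph{The Morse index of the critical catenoid}, arXiv:1609.01485.

\bibitem[TGM]{TGM} C. A. Toro Cardona, C. Granada-Palacio and I. Miranda, \emph{On the Morse index of nonorientable minimal surfaces in $\bR^3$}, arXiv:2609.40074.

\bibitem[Tra]{Tra} H. Tran, \emph{Index characterization for free boundary minimal surfaces}, arXiv:1609.01651.

\end{thebibliography}

\end{document}
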